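\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmCp}{Theorem C$'$}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\TT}{\mathrm T}
\newcommand{\Nm}{\mathrm N}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\qf}[1]{\langle #1\rangle}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

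\title[Endomorphism fields and Hodge groups]{Endomorphism fields and Hodge groups of K3 surfaces and hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J28 (primary); 11E12, 14C30, 14J42 (secondary)}
\keywords{K3 surface, hyperk\"ahler manifold, Hodge group, real multiplication, complex multiplication, transfer}

\begin{abstract}
Fix any deformation type of compact hyperk\"ahler manifolds, known or not. We determine the endomorphism fields and the Hodge groups of the transcendental lattices of its projective members, as well as the Picard lattices that accompany each group. For K3 surfaces this completes the list of Hodge groups by settling Picard numbers one and two.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a projective hyperk\"ahler (HK) manifold, for instance a projective K3 surface. We write $T_X\subset H^2(X,\QQ)$ for the orthogonal complement of $\Pic(X)$, and $A_X$ for the endomorphism algebra of this Hodge structure. By a theorem of Zarhin \cite{Z}, $A_X$ is a number field, either totally real or CM. Its degree $d$ and the integer $m=\dim_{A_X}T_X$ satisfy $md\leqslant b_2(X)-1$, and van Geemen \cite{G} showed that $m\geqslant3$ in the totally real case.

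Extending work of van Geemen \cite{G} and Taelman \cite{T}, Bayer-Fluckiger, van Geemen and Sch\"utt proved that there are no further restrictions on $(A_X,m)$ for K3 surfaces \cite[Theorems A and B]{BGS}, nor for the known deformation types of higher dimension \cite[\S16]{BGS}. The non-projective case is the subject of \cite{BGS2}.

We strengthen their theorems in two ways. We allow every deformation type, and we prescribe the Hodge group of $T_X$, a finer invariant which determines $(A_X,m)$. In both cases obstructions appear, and we find all of them.

Fix a compact HK manifold $M$. Let $V$ be $H^2(M,\QQ)$ with the Beauville--Bogomolov--Fujiki form; its signature is $(3,b-3)$, where $b=b_2(M)$. A manifold is \emph{of type $M$} if it is deformation equivalent to $M$. We say that an invariant \emph{occurs} if it is realized by a projective HK manifold of type $M$.

For a quadratic form $q$ over a $p$-adic field, define $\nu(q)\in\ZZ/2\ZZ$ to be $1$ if the anisotropic part of $q$ has dimension $3$ or $4$, and $0$ otherwise. Set $\nu_p(V)=\nu(V\otimes\QQ_p)$. If $b$ is even, let $\Pi_V$ be the set of primes $p$ such that $\disc V=(-1)^{b/2}\det V$ is not a square in $\QQ_p$. If $b$ is odd, let $\Pi_V=\varnothing$. For a CM field $E$ with maximal totally real subfield $F$, let $S_E$ be the set of primes $p$ such that all places of $F$ above $p$ split in $E$.

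\begin{thmA}
For every $M$ and every totally real field $E$ of degree $d$, the pair $(E,m)$ occurs if and only if $m\geqslant 3$ and $md\leqslant b-1$.
\end{thmA}

\begin{thmB}
Let $E$ be a CM field of degree $d$ and let $m\geqslant1$. If $md\leqslant b-3$, then $(E,m)$ occurs. If $md=b-2$ or $b-1$, it occurs if and only if
\begin{enumerate}
\item[(i)] $\nu_p(V)=0$ for all $p\in S_E$, and
\item[(ii)] if $\varnothing\neq\Pi_V\subset S_E$, then $\sum_p\nu_p(V)\equiv(6-b)/4\pmod 2$.
\end{enumerate}
\end{thmB}

Both results follow from our main theorem, which concerns Hodge groups. Let $E$ be totally real or CM of degree $d$, with maximal totally real subfield $F$. Let $W=(W,h)$ be an $m$-dimensional quadratic, respectively hermitian, form over $E$, and let $\TT(W)$ be the rational quadratic form $\Tr_{E/\QQ}\circ h$. We call $W$ \emph{admissible} if $\TT(W)$ has signature $(2,md-2)$ and if, when $E$ is totally real, $m\geqslant3$ and $W$ has signature $(2,m-2)$ at one real place. Set
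\[
G_W=\Res_{E/\QQ}\SO(W),\qquad\text{respectively}\qquad G_W=\Res_{F/\QQ}\mathrm U(W).
\]
By \cite{Z}, the Hodge group (or special Mumford--Tate group) of $T_X$ is $G_W$ for some admissible $W$. We view these as linear groups: $X$ \emph{has Hodge group} $G_W$ if some $\QQ$-linear isomorphism $T_X\to W$ carries one group onto the other.

Let $\varphi$ be the quadratic form $\Tr_{E/F}\circ h$ over $F$, of dimension $m$, respectively $2m$. Put $F_p=F\otimes\QQ_p$ and $\nu_p(\varphi)=\sum_{w\mid p}\nu(\varphi\otimes F_w)$. We call a prime $p$ \emph{rigid} for $\varphi$ if either
\begin{itemize}
\item $\dim\varphi$ is even and $\disc\varphi$ is a square in $F_p$, or
\item $\dim\varphi$ is odd, $F_p$ is a field of odd degree over $\QQ_p$, and $p\ne2$ unless $F=\QQ$.
\end{itemize}

\begin{thmC}
Let $W$ be admissible with $\rho=b-md\geqslant1$. If $\rho\geqslant3$, or if $\rho=2$ and $b$ is odd, then $G_W$ occurs. In the other cases $G_W$ occurs if and only if
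\begin{enumerate}
\item[(C1)] $\nu_p(\varphi)=\nu_p(V)$ for all rigid primes $p\notin\Pi_V$, and
\item[(C2)] if $\rho=2$ and $\Pi_V$ is a non-empty set of rigid primes, then
\[
\sum_p\nu_p(V)+\sum_{p\in\Pi_V}\nu_p(\varphi)\equiv\frac{6-b}4\pmod 2 .
\]
\end{enumerate}
If $G_W$ occurs, it is the Hodge group of the very general member $X$ of a family of dimension $m-2$ if $E$ is totally real, and $m-1$ if $E$ is CM. One has $A_X\simeq E$ and $\dim_ET_X=m$. There are infinitely many such families, with pairwise non-isometric lattices $\Pic(X)$.
\end{thmC}

We shall see that the hypotheses of (ii) and of (C2) force $b\equiv2\pmod4$. For K3 surfaces Theorem C takes the following form; the range $md\leqslant19$ is \cite[Theorem 16.4]{BGS}.

\begin{thmCp}
Let $W$ be admissible. Then $G_W$ is the Hodge group of a projective K3 surface if and only if either $md\leqslant19$, or $md\in\{20,21\}$ and $\nu_p(\varphi)=0$ for all rigid primes $p$.
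\end{thmCp}

For example, if $a>0$, the unitary group of the ten-dimensional form $\qf{1,-1,\dots,-1,-a}$ over $\QQ(i)$ comes from a K3 surface exactly when $a$ is a sum of two squares. The conditions of Theorem B hold for all known HK manifolds. The criterion also applies to singular symplectic varieties, and there each condition can fail (Example \ref{ex:sing}).

\subsection*{Strategy of proofs}

The group $G_W$ determines $W$ up to a factor $\lambda\in F^\times$. The period map therefore reduces Theorem C to deciding whether some $\TT(\lambda W)$ embeds in $V$. In codimension at least three this is automatic, as observed in \cite{BGS}. In codimension one and two there is an obstruction in $\ZZ/2\ZZ$ at each prime. It is an affine function of $\lambda$ if $\dim\varphi$ is even and a quadratic function if $\dim\varphi$ is odd, and only at a rigid prime can it be non-zero for every $\lambda$.

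Prescribing the Picard lattice as well amounts to the same problem in codimension zero. To state the answer, let $[\ ,\ ]_p$ be the sum of the Hilbert symbols, written additively, at the places of $F$ above $p$. Let $\Xi(F)$ be the group of $\xi\in F^\times$ that lie in $\QQ_p^\times F_p^{\times2}$ for almost all $p$.

\begin{thmD}
Let $L\subset H^2(M,\ZZ)$ be a primitive sublattice of signature $(1,\rho-1)$, let $U=L^\perp\otimes\QQ$, and let $W$ be admissible with $md+\rho=b$. There is a projective $X$ of type $M$ with $\Pic(X)\simeq L$ and Hodge group $G_W$ if and only if the following holds.
\begin{enumerate}
\item[(i)] If $E$ is CM or $m$ is even: $\disc U=\Nm_{F/\QQ}(\disc\varphi)$, and $\nu_p(U)=\nu_p(\varphi)$ for all rigid $p$.
\item[(ii)] If $md$ is odd: $\nu_p(U)=\nu_p(\varphi)$ for all rigid $p$.
\item[(iii)] If $E$ is totally real, $m$ is odd and $d$ is even: there are $\lambda_p\in F_p^\times$, units for almost all $p$, with $U\otimes\QQ_p\simeq\TT(\lambda_pW)$ for all $p$ and $\sum_p[\xi,\lambda_p]_p=0$ for all $\xi\in\Xi(F)$.
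\end{enumerate}
\end{thmD}

This refines \cite[Theorem A$'$ and \S15]{BGS}, where the field is prescribed but the group is not. Condition (iii) is a finite check. For K3 surfaces its second half can be omitted unless $(d,m)=(6,3)$, in which case it is needed (Section \ref{s:pic}).

Some related arithmetic problems have been studied before. For $m=1$ and $\rho\leqslant2$, Theorem B concerns maximal tori of $\SO(V)$. Prasad and Rapinchuk \cite{PR} found that embeddings of such tori can violate the Hasse principle, and the obstruction was determined in \cite{BLP}; condition (C2) is of the same nature. Transfers of one-dimensional forms were investigated by Bender \cite{Be} and Kr\"uskemper \cite{K}. The group $\Xi(F)$ reflects the failure of the Hasse norm theorem modulo squares, studied by Leep and Wadsworth \cite{LW}. The general shape of the Shimura subvarieties of orthogonal Shimura varieties is described by Fiori \cite{F}.

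\subsection*{Outline of the paper}

Sections \ref{s:qf} and \ref{s:tr} collect what we need about quadratic forms and transfer. The embedding problem is solved in Sections \ref{s:even} and \ref{s:odd}, except for odd-dimensional forms in codimension zero, which occupy Section \ref{s:char}. Section \ref{s:hodge} provides the link with geometry. The theorems are proved in Sections \ref{s:pf} and \ref{s:pic}, and Section \ref{s:ex} contains examples.

\section{Quadratic forms}\label{s:qf}

Our references for this section are \cite{L} and \cite{OM}. All forms are non-degenerate, and sums, differences and products of forms are taken in the Witt ring. The discriminant of a $k$-dimensional form is the square class $\disc q=(-1)^{k(k-1)/2}\det q$; it depends only on the Witt class. If $I$ is the ideal of even-dimensional forms, then $I^2$ consists of those of trivial discriminant. A real or rational form of signature $(s,t)$ has index $\ind q=s-t$.

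Over a $p$-adic field we have $I^3=0$, and there is an isomorphism $e:I^2\to\ZZ/2\ZZ$ sending $\qf{1,-x}\qf{1,-y}$ to the Hilbert symbol $(x,y)$. The non-zero class in $I^2$ is given by the only anisotropic form of dimension $\geqslant4$. Hence
\begin{equation}\label{eq:nu}
\nu(q)=\begin{cases}e(q)&\text{if }q\in I^2,\\ e(q-\qf{\disc q})&\text{if $\dim q$ is odd},\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Clearly $\nu$ is invariant under scaling. For $p$ odd, a form is \emph{unimodular} if it has a diagonalization by units. Such a form has $\nu=0$ and is determined by its dimension and determinant.

For a rational form $q\in I^2$, Hilbert reciprocity gives
\begin{equation}\label{eq:rec}
\sum_pe_p(q)\equiv\ind(q)/4\pmod2 .
\end{equation}

\begin{lemma}\label{l:emb}
Let $U,V$ be rational forms such that $U\otimes\RR$ embeds in $V\otimes\RR$, with codimension $\rho\geqslant1$. Then $U$ embeds in $V$ if and only if $\rho\geqslant3$ or $\nu_p(V-U)=0$ for all $p$.
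\end{lemma}

\begin{proof}
By the Hasse--Minkowski theorem \cite[66:3]{OM} the question is local. By Witt cancellation, $U$ embeds in $V$ over $\QQ_p$ exactly when the anisotropic part of $V-U$ has dimension at most $\rho$. That dimension is at most $4$ and has the parity of $\rho$.
\end{proof}

\section{Transfer}\label{s:tr}

Until the end of Section \ref{s:char}, $F$ is a totally real field of degree $d_0$, $\varphi$ is any quadratic form over $F$ of dimension $r\geqslant1$, and $V$ is any rational form. We write $\Nm$ for the norm and $\TT(\varphi)$ for the composite of $\varphi$ with the trace, both for $F/\QQ$ and for $F_p/\QQ_p$. The notation $\lambda\gg0$ means that $\lambda$ is totally positive. Rigid primes, the set $\Pi_V$ and conditions (C1), (C2) are defined as in the introduction, with $\rho=\dim V-rd_0$ and with $\ind V$ in place of $6-b$.

The pairing $[\ ,\ ]_p$ on $F_p^\times/F_p^{\times2}$ is non-degenerate, and $[t,\lambda]_p=(t,\Nm\lambda)_p$ for $t\in\QQ_p^\times$. If $p$ is odd and unramified in $F$, the transfer of a unimodular form over $F_p$ is unimodular.

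\begin{lemma}\label{l:tr}
Let $\lambda,\mu\in F_p^\times$ and $\delta=\disc\varphi$.
\begin{enumerate}
\item[(i)] $\det\TT(\lambda\varphi)=\Nm(\lambda)^r\det\TT(\varphi)$, and $\disc\TT(\varphi)=\Nm\delta$ if $r$ is even. The same holds over $F$.
\item[(ii)] If $\psi$ is a form over $F_p$ whose components $\psi_w$ lie in $I^2$, then $\TT(\psi)\in I^2$ and $e(\TT(\psi))=\sum_{w\mid p}e(\psi_w)$.
\item[(iii)] If $r$ is even, then $e\bigl(\TT(\lambda\varphi)-\TT(\varphi)\bigr)=[\lambda,\delta]_p$.
\item[(iv)] If $r$ is odd, then $e\bigl(\TT(\lambda\mu\varphi)-\TT(\lambda\varphi)-\TT(\mu\varphi)+\TT(\varphi)\bigr)=[\lambda,\mu]_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) and the first claim of (ii) follow from $\det\TT(\qf x)=\Nm(x)\det\TT(\qf1)$. By a theorem of Milnor \cite[Theorem 2.3]{M}, two non-isomorphic forms over $F_w$ of equal dimension and determinant have non-isomorphic transfers. This is the rest of (ii). For (iii) and (iv), apply (ii) to $\qf{1,-\lambda}\varphi$ and to $\qf{1,-\lambda}\qf{1,-\mu}\varphi$. As $I^3=0$, these classes equal $\qf{1,-\lambda}\qf{1,-\delta}$ and $\qf{1,-\lambda}\qf{1,-\mu}$ respectively.
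\end{proof}

\begin{lemma}\label{l:sym}
Let $\delta\in F^\times$. The families $([\lambda,\delta]_p)_p$ with $\lambda\gg0$ are exactly the finitely supported families in $\ZZ/2\ZZ$ that have sum zero and vanish whenever $\delta$ is a square in $F_p$.
\end{lemma}

\begin{proof}
These properties are necessary by reciprocity. Conversely, above each prime in the support choose a place where $\delta$ is not a square. The number of chosen places is even, so by \cite[71:19, 71:19a]{OM} there is a $\lambda$ such that $(\lambda,\delta)_w\neq0$ at exactly these places. In particular $\lambda$ is positive wherever $\delta$ is negative. The signs at the other real places can be corrected by a factor $x^2-\delta y^2$, which changes no symbol.
\end{proof}

\section{Forms of even dimension}\label{s:even}

\begin{prop}\label{p:even}
Let $r$ be even and $\rho\in\{0,1,2\}$. Suppose that over $\RR$ the form $\TT(\varphi)$ embeds in $V$ with complement of signature $(0,0)$, $(1,0)$ or $(1,1)$. There is a $\lambda\gg0$ such that $\TT(\lambda\varphi)$ embeds in $V$ if and only if {\rm (C1)} and {\rm (C2)} hold and, in case $\rho=0$, $\disc V=\Nm(\disc\varphi)$. Moreover, the hypothesis of {\rm(C2)} implies $4\mid\ind V$.
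\end{prop}

\begin{proof}
Put $\delta=\disc\varphi$ and $D=\disc(V-\TT(\varphi))$. Then $D>0$, and $D$ does not change when $\varphi$ is scaled. For even $\rho$ we have $D=\disc V\cdot\Nm\delta$. If $\rho=0$, the condition $D=1$ is necessary, and we assume it. Let $P=0$, $\qf D$ or $\qf{1,-D}$ according as $\rho=0,1$ or $2$, and set
\[
\varepsilon_p(\lambda)=e_p\bigl(V-\TT(\lambda\varphi)-P\bigr)=\varepsilon_p(1)+[\lambda,\delta]_p .
\]
For $\lambda\gg0$ the class in brackets has index zero. By \eqref{eq:rec} and Lemma \ref{l:sym}, the families $(\varepsilon_p(\lambda))_p$ with $\lambda\gg0$ are exactly the finitely supported families of sum zero that agree with $(\varepsilon_p(1))_p$ at the rigid primes.

If $\rho=2$, let $\Pi'$ be the set of primes at which $D$ is not a square; otherwise let $\Pi'=\varnothing$. By \eqref{eq:nu} and Lemma \ref{l:emb} (or Hasse--Minkowski, if $\rho=0$), $\TT(\lambda\varphi)$ embeds in $V$ if and only if $\varepsilon_p(\lambda)=0$ for all $p\notin\Pi'$.

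Let $p$ be rigid. Then $\Nm\delta$ is a square at $p$, so $p\in\Pi'$ if and only if $p\in\Pi_V$. Lemma \ref{l:tr}(ii) gives
\begin{equation}\label{eq:eps}
\varepsilon_p(1)=e_p(V-P)+\nu_p(\varphi),
\end{equation}
and $e_p(V-P)=\nu_p(V)$ if $p\notin\Pi_V$. Thus (C1) says that $\varepsilon_p(1)=0$ at all rigid $p\notin\Pi'$, and it is necessary. It is sufficient if $\Pi'$ is empty. It is also sufficient if $\Pi'$ contains a non-rigid prime, since we can use that prime to make the sum zero. There remains the case where $\Pi'$ is a non-empty set of rigid primes. Here, given (C1), a suitable $\lambda$ exists if and only if
\begin{equation}\label{eq:glob}
\sum_{p\in\Pi'}\varepsilon_p(1)=0 .
\end{equation}

Let $\rho=2$. Any two rational non-squares are simultaneously non-squares at some prime, by Chebotarev's theorem. So if either $\Pi'$ or $\Pi_V$ is a non-empty set of rigid primes, then $\Nm\delta$ is a rational square and $\Pi'=\Pi_V$. The remaining case is therefore precisely the one to which (C2) refers. In that case $V-P$ lies in $I^2$ over $\QQ$, whence $4\mid\ind V$, and \eqref{eq:rec} gives
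\[
\sum_{p\in\Pi_V}e_p(V-P)=\sum_{p\notin\Pi_V}\nu_p(V)+\ind(V)/4 .
\]
Since $\nu_p(V)=0$ on $\Pi_V$, this and \eqref{eq:eps} turn \eqref{eq:glob} into (C2).
\end{proof}

\section{Forms of odd dimension}\label{s:odd}

In this section $r$ is odd. Recall that $F_w$ has $4$ square classes if $w$ is not dyadic, and $2^{2+[F_w:\QQ_2]}$ if it is.

\begin{lemma}\label{l:rigid}
If $p$ is rigid, then $F_p^\times=\QQ_p^\times F_p^{\times2}$ and $\nu_p(\TT(\varphi))=\nu_p(\varphi)$.
\end{lemma}

\begin{proof}
As $d_0$ is odd, the map $\QQ_p^\times/\QQ_p^{\times2}\to F_p^\times/F_p^{\times2}$ is injective. It is bijective by counting. Write $F_p=\QQ_p(x)$, and let $f$ be the minimal polynomial of $x$. By Euler's formula $\Tr(x^i/f'(x))=0$ for $0\leqslant i\leqslant d_0-2$, so $\TT(\qf{1/f'(x)})$ has a totally isotropic subspace of dimension $(d_0-1)/2$. The form $\TT(\qf{\disc\varphi})$ is a scalar multiple of it, hence is Witt equivalent to a one-dimensional form $\qf c$. Now apply Lemma \ref{l:tr}(ii) and \eqref{eq:nu} to $\TT(\varphi)-\qf c=\TT(\varphi-\qf{\disc\varphi})$.
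\end{proof}

\begin{prop}\label{p:odd}
Let $r$ be odd, and suppose that $\TT(\varphi)$ embeds in $V$ over $\RR$. If $\rho=2$, there is a $\lambda\gg0$ such that $\TT(\lambda\varphi)$ embeds in $V$. If $\rho=1$, such a $\lambda$ exists if and only if {\rm(C1)} holds.
\end{prop}

\begin{proof}
Put $D=\disc(V-\TT(\varphi))$, so that $V-\TT(\lambda\varphi)$ has discriminant $D\,\Nm\lambda$. For $\lambda\in F_p^\times$ set $\kappa_p(\lambda)=\nu(V-\TT(\lambda\varphi))$. We first decide when $\kappa_p$ has a zero.

Let $\rho=2$. If some $D\,\Nm\lambda$ is not a square in $\QQ_p$, then $\kappa_p(\lambda)=0$. Otherwise $\kappa_p(\lambda)=e(V-\TT(\lambda\varphi))$ for all $\lambda$, and Lemma \ref{l:tr}(iv) shows that $\kappa_p$ is not constant. So there is always a zero.

Let $\rho=1$. Then $\kappa_p(\lambda)=e(V-\TT(\lambda\varphi)-\qf{D\,\Nm\lambda})$, and Lemma \ref{l:tr}(iv) gives
\[
\kappa_p(\lambda\mu)+\kappa_p(\lambda)+\kappa_p(\mu)+\kappa_p(1)=[\lambda,\mu]_p+(\Nm\lambda,\Nm\mu)_p=[\lambda,\mu\Nm\mu]_p .
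\]
Suppose that $\kappa_p$ is constant. Then $\mu\Nm\mu$ is a square in $F_p$ for every $\mu$, so $\QQ_p^\times/\QQ_p^{\times2}\to F_p^\times/F_p^{\times2}$ is onto. By counting, this map is bijective, $F_p$ is a field, and $F=\QQ$ if $p=2$. Taking for $\mu$ a non-square of $\QQ_p$, we see that $d_0$ is odd. Thus $p$ is rigid. In particular $\kappa_p$ has a zero at every non-rigid prime.

Still for $\rho=1$, let $p$ be rigid. Then $\dim V$ is even, and $Q=\TT(\varphi)+\qf D$ has the same discriminant as $V$. By Lemma \ref{l:rigid} it suffices to evaluate $\kappa_p$ at $t\in\QQ_p^\times$, where
\[
\kappa_p(t)=e(V-tQ)=e(V-Q)+(t,\disc V)_p .
\]
If $p\in\Pi_V$, this takes both values. If $p\notin\Pi_V$, it is the constant $e(V)+e(Q)=\nu_p(V)+\nu_p(\TT(\varphi))=\nu_p(V)+\nu_p(\varphi)$. So all the $\kappa_p$ have zeros if and only if (C1) holds.

By Lemma \ref{l:emb} it remains to pass from local zeros $\lambda_p$ to a common zero $\lambda\gg0$. We use the classical device of one auxiliary prime. Let $S$ be a finite set of primes, containing $2$, outside which $F$ is unramified and $\varphi$ and $V$ are unimodular. Every ray class of $F$ contains prime ideals of degree one. Combined with weak approximation, this yields a $\lambda\gg0$ that lies in $\lambda_pF_p^{\times2}$ for $p\in S$ and that generates, away from $S$, a single prime ideal of degree one, lying over $q\notin S$ say. Then $\kappa_p(\lambda)=0$ for $p\in S$, and by unimodularity also for $p\notin S\cup\{q\}$. If $\rho=2$, then $D\,\Nm\lambda$ has odd valuation at $q$, so $\kappa_q(\lambda)=0$. If $\rho=1$, then $V-\TT(\lambda\varphi)-\qf{D\,\Nm\lambda}$ has index zero, and $\kappa_q(\lambda)=0$ by \eqref{eq:rec}.
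\end{proof}

\section{Characterization of the scaled transfers}\label{s:char}

We keep $r$ odd, and let $U$ be a rational form with the same signature as $\TT(\varphi)$. We ask whether $U\simeq\TT(\lambda\varphi)$ for some $\lambda\gg0$. For even $r$ this is the case $\rho=0$ of Proposition \ref{p:even}.

\begin{prop}\label{p:oddodd}
If $d_0$ is odd, such a $\lambda$ exists if and only if $\nu_p(U)=\nu_p(\varphi)$ for all rigid $p$.
\end{prop}

\begin{proof}
The condition is necessary by Lemma \ref{l:rigid}. Conversely, $V=U\oplus\qf{-\disc U}$ lies in $I^2$ and satisfies $\nu_p(V)=\nu_p(U)$ for all $p$. By Proposition \ref{p:odd}, some $U'=\TT(\lambda\varphi)$ with $\lambda\gg0$ embeds in $V$. Its complement is $\qf{-\disc U'}$, so $\nu_p(U')=\nu_p(U)$ for all $p$. Multiplying $\lambda$ by a positive rational number, we achieve $\disc U'=\disc U$. By \eqref{eq:nu} the two forms are then isomorphic at every place.
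\end{proof}

From now on $d_0$ is even. We need a Galois description of $\Xi(F)$. Let $\Sigma$ be the set of embeddings $F\to\overline\QQ$, let $\xi\in F^\times$, and let $g\in\Gal(\overline\QQ/\QQ)$. Call a cycle of $g$ on $\Sigma$, of length $k$ and passing through $\sigma$, \emph{positive} if $g^k$ fixes $\sqrt{\sigma\xi}$, and \emph{negative} otherwise. Suppose that $g$ is a Frobenius element at an odd prime $p$ that is unramified in $F$ and at which $\xi$ is a unit. Then the cycles correspond to the places $w\mid p$, their lengths are the degrees, and the positive ones are those where $\xi$ is a square. Hence $\xi\in\QQ_p^\times F_p^{\times2}$ if and only if
\begin{equation}\label{eq:star}
\begin{gathered}
\text{all cycles of even length are positive, and}\\
\text{all cycles of odd length have the same sign.}
\end{gathered}
\end{equation}
By Chebotarev's theorem, $\xi\in\Xi(F)$ if and only if \eqref{eq:star} holds for all $g$.

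\begin{lemma}\label{l:xi}
The group $\Xi(F)/\QQ^\times F^{\times2}$ is finite, and it is trivial if $d_0=2$ or $4$.
\end{lemma}

\begin{proof}
Let $\xi\in\Xi(F)$, and let $p$ be odd and unramified in $F$. Applied to the inertia group at $p$, \eqref{eq:star} shows that the valuations of $\xi$ above $p$ all have the same parity. After multiplication by a rational number they are even for all such $p$. This leaves finitely many square classes.

Let $Y$ be the set of vectors of square roots $(\sqrt{\sigma\xi})_{\sigma\in\Sigma}$, taken up to a common sign, with the Galois action $(gy)_\sigma=g(y_{g^{-1}\sigma})$. Condition \eqref{eq:star} says that $g$ fixes a point of $Y$. If there is a common fixed point $\pm y$, then $y/\sqrt t$ is Galois invariant for some $t\in\QQ^\times$, and so $\xi\in tF^{\times2}$. For $d_0=2$ the set $Y$ has two elements, and we are done.

For $d_0=4$, the even sign changes form a group $J\simeq(\ZZ/2\ZZ)^2$ with two free orbits $Y_1,Y_2$. Each $g$ preserves both orbits, because it has a fixed point, and it acts affinely on them. The kernel of the Galois action on $J$ acts by translations, so each of its elements is trivial on $Y_1$ or on $Y_2$. No group is a union of two proper subgroups, so the whole kernel is trivial on $Y_1$, say. The image of the Galois group in the symmetric group of $Y_1$ then meets the normal four-group trivially. Every such subgroup of $S_4$ has a fixed point.
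\end{proof}

\begin{theo}\label{t:lg}
Let $r$ be odd and $d_0$ even. Then $U\simeq\TT(\lambda\varphi)$ for some $\lambda\gg0$ if and only if there are $\lambda_p\in F_p^\times$, units for almost all $p$, such that $U\otimes\QQ_p\simeq\TT(\lambda_p\varphi)$ for all $p$ and
\begin{equation}\label{eq:orth}
\sum_p[\xi,\lambda_p]_p=0\qquad\text{for all }\xi\in\Xi(F).
\end{equation}
\end{theo}

\begin{proof}
Necessity follows from reciprocity. Conversely, let the $\lambda_p$ be given and put $\lambda_\infty=1$. Let $a>0$ represent $\det U\cdot\det\TT(\varphi)$. Then $\Nm\lambda_v\in a\,\QQ_v^{\times2}$ at every place $v$.

Suppose first that $d_0=2$. Then $a$ is everywhere a local norm, so $a=\Nm\lambda_0$ by Hasse's norm theorem, and we may take $\lambda_0\gg0$. By Hilbert's Theorem 90, $\lambda_p\in\lambda_0\QQ_p^\times F_p^{\times2}$. Thus $U$ and $U_0=\TT(\lambda_0\varphi)$ are locally similar, and have the same discriminant and the same invariants $\nu_p$. Proposition \ref{p:even}, applied to the form $U_0$ over the field $\QQ$, gives $U\simeq tU_0=\TT(t\lambda_0\varphi)$ with $t>0$.

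Now let $d_0\geqslant4$. Choose a finite set $S$ of places of $\QQ$, containing $2$ and $\infty$, outside which $F$ is unramified, $U$ and $\varphi$ are unimodular and the $\lambda_p$ are units. Enlarge it so that the ring $R$ of $S$-integers of $F$ is principal. Put $\Gamma=R^\times/R^{\times2}$ and $A=\prod_{v\in S}F_v^\times/F_v^{\times2}$, and give $A$ the non-degenerate pairing $\sum_{v\in S}[\ ,\ ]_v$. The map $\Gamma\to A$ is injective, because $F$ has no unramified quadratic extension split above $S$. Its image is isotropic by reciprocity. If $F$ has $s$ places above $S$, then $|\Gamma|=2^s$ and $|A|=4^s$. Hence
\begin{equation}\label{eq:lag}
\Gamma^\perp=\Gamma .
\end{equation}

Call $\pi\in R$ \emph{elementary at} $p\notin S$ if it generates the product of a non-empty proper subset of the primes above $p$, and the degrees of these primes have even sum. Such a $\pi$ defines a character of $\Gamma$,
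\[
\chi_\pi(\xi)=\sum_{v\in S}[\xi,\pi]_v=[\xi,\pi]_p ,
\]
which counts the prime divisors of $\pi$ at which $\xi$ is not a square.

\smallskip
\emph{Step 1. There is a $\lambda\in F^\times$ such that}
\begin{enumerate}
\item[(a)] $\lambda\in\lambda_vF_v^{\times2}$ \emph{for all $v\in S$;}
\item[(b)] $\lambda=u\pi_1\cdots\pi_k$, \emph{where $u\in R^\times$ and the $\pi_i$ are elementary at distinct primes $p_i$.}
\end{enumerate}

Let $\xi\in\Gamma$ be killed by all $\chi_\pi$; we claim that $\xi\in\Xi(F)$. By Chebotarev's theorem, for every $g$, each proper $g$-stable subset of $\Sigma$ of even cardinality contains an even number of negative cycles. This gives \eqref{eq:star}, unless $g$ consists of a single negative cycle, or of two cycles of odd lengths $l,l'$ and opposite signs. In the first case $g^{d_0/2}$ has a negative cycle of length two. In the second, $g^{ll'}$ has a positive and a negative fixed point. Both are excluded because $d_0>2$, and the claim follows.

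By \eqref{eq:orth}, the character $\xi\mapsto\sum_{v\in S}[\xi,\lambda_v]_v$ of $\Gamma$ therefore vanishes on the common kernel of the $\chi_\pi$. So it is a sum $\chi_{\pi_1}+\dots+\chi_{\pi_k}$. Each $\chi_\pi$ arises from infinitely many primes, again by Chebotarev, so we may take the $p_i$ distinct. Now \eqref{eq:lag} provides the unit $u$.

\smallskip
Let $\lambda$ satisfy (a) and (b). Then $a\Nm\lambda$ is positive with even valuations, hence a square. So $U-\TT(\lambda\varphi)$ lies in $I^2$ and has index zero. Let $B(\lambda)$ be the set of primes at which its invariant $e_p$ is non-zero. This set is contained in $\{p_1,\dots,p_k\}$, and has even cardinality by \eqref{eq:rec}. If it is empty, then $U\simeq\TT(\lambda\varphi)$. By induction, the next step finishes the proof.

\smallskip
\emph{Step 2. If $p_1,p_2\in B(\lambda)$, there is a $\mu$ such that $\lambda\mu$ satisfies {\rm(a)} and {\rm(b)}, and $B(\lambda\mu)=B(\lambda)\smallsetminus\{p_1,p_2\}$.}

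Let $K\supset F$ be the Galois closure and $G=\Gal(K/\QQ)$. For $i=1,2$ fix a prime of $K$ above $p_i$, and let $t_i(g)$ be the parity of the valuation of $g\pi_i$ at this prime. As $\pi_i$ is elementary, $t_i$ is not constant on $G$. Hence
\[
H_i=\{\gamma\in G:\ t_i(g\gamma)=t_i(g)\text{ for all }g\in G\}
\]
is a proper subgroup, and it contains $\Gal(K/F)$. Choose $\gamma\notin H_1\cup H_2$ and put $x_i=\pi_i\cdot\gamma\pi_i$ for $1\leqslant i\leqslant k$.

Let $K_S$ be the compositum of the finitely many quadratic extensions of $K$ unramified outside $S$. The extension $K(\sqrt{x_i})/K$ is unramified outside $S\cup\{p_i\}$, so either it lies in $K_S$ or it ramifies above $p_i$. By the choice of $\gamma$, it ramifies for $i=1,2$. The ramified ones are independent over $K_S$, as the $p_i$ are distinct. Chebotarev's theorem now gives a prime $\mathfrak Q$ of $K$ of degree one, over some $q\notin S\cup\{p_1,\dots,p_k\}$, that splits completely in $K_S$, and at which $x_1,x_2$ are non-squares while $x_3,\dots,x_k$ are squares.

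The prime $q$ splits completely in $K$ and $\gamma\notin\Gal(K/F)$. So $\mathfrak q=\mathfrak Q\cap F$ and $\mathfrak q'=\gamma^{-1}\mathfrak Q\cap F$ are distinct. A generator $\mu$ of $\mathfrak q\mathfrak q'$ in $R$ is elementary at $q$, since $d_0>2$. All units of $R$ are squares at $\mathfrak q$ and $\mathfrak q'$, so $\chi_\mu=0$. By \eqref{eq:lag} we can choose $\mu$ to be a square at all places above $S$. Then $\lambda\mu$ satisfies (a) and (b), and $\Nm\mu$ is a square.

As $\mu$ and $\lambda/\pi_i$ are units at $p_i$, reciprocity gives
\[
[\lambda,\mu]_{p_i}=[\pi_i,\mu]_{p_i}=[\pi_i,\mu]_q .
\]
The last symbol is non-zero exactly when $x_i$ is a non-square at $\mathfrak Q$, that is, for $i=1,2$. At $p_i$ the forms $\TT(\mu\varphi)$ and $\TT(\varphi)$ are unimodular with equal determinant, hence isomorphic. So Lemma \ref{l:tr}(iv) gives $e_{p_i}(\TT(\lambda\mu\varphi)-\TT(\lambda\varphi))=[\lambda,\mu]_{p_i}$. Thus $B(\lambda\mu)$ and $B(\lambda)\smallsetminus\{p_1,p_2\}$ differ at most in $q$. Both have even cardinality, so they are equal.
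\end{proof}

\begin{remark}\label{r:finite}
For $\xi=t\in\QQ^\times$ the sum in \eqref{eq:orth} is $\sum_p(t,a)_p=0$. By Lemma \ref{l:xi}, only finitely many $\xi$ have to be tested, and none if $d_0\leqslant4$. Let $p$ be an odd prime, unramified in $F$, at which these $\xi$ are units and $U$ and $\varphi$ are unimodular. Then $\lambda_p=1$ is a local solution. Moreover $\xi\in tF_p^{\times2}$ with $t\in\ZZ_p^\times$, so every local solution has $[\xi,\lambda_p]_p=(t,a)_p=0$. The criterion thus involves only finitely many square classes at finitely many primes.
\end{remark}

\section{Hodge structures of K3 type and their realization}\label{s:hodge}

We return to the notation of the introduction, and put $\Lambda=H^2(M,\ZZ)$. Note that $\TT(\lambda W)=\TT(\lambda\varphi)$ and $G_{\lambda W}=G_W$ for $\lambda\in F^\times$. We use two results that hold for all deformation types.

\begin{itemize}
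\item If $X$ is projective, then $T_X=\TT(W_X)$ for an admissible form $W_X$ over $A_X$, and the Hodge group is $G_{W_X}$; see \cite[Theorems 1.5.1, 1.6, 2.2.1, 2.3.1]{Z} and \cite[Lemma 3.2]{G}.
\item Every $\omega\in V\otimes\CC$ with $(\omega,\omega)=0$ and $(\omega,\bar\omega)>0$ is the period of a marked HK manifold of type $M$. This manifold is projective if and only if $\omega^\perp\cap\Lambda$ contains a class of positive square; see \cite[Theorems 8.1 and 3.11, and the erratum]{H}.
\end{itemize}

The construction in part (ii) below is that of \cite{G} and \cite[Theorem 13.2]{BGS}.

\begin{prop}\label{p:geom}
Let $W$ be admissible.
\begin{enumerate}
\item[(i)] If $X$ has Hodge group $G_W$, then $A_X\simeq E$ and $T_X\simeq\TT(\lambda W)$ for some $\lambda\in F^\times$ such that $\lambda W$ is admissible.
\item[(ii)] Let $V=\TT(W)\oplus P$. There is a family of projective manifolds of type $M$, of dimension $m-2$ if $E$ is totally real and $m-1$ if $E$ is CM, whose very general member has Picard lattice $P\cap\Lambda$ and Hodge group $G_W$.
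\item[(iii)] In {\rm(ii)}, the determinants of the lattices $gP\cap\Lambda$, for $g\in\SO(V)(\QQ)$, are unbounded.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The eigenspaces $W_\sigma\subset W\otimes_\QQ\CC$ of $E$ are pairwise non-isomorphic irreducible representations of $G_W$. So the commutant $A_X$ of $G_W$ is $E$. The form on $T_X$ is $G_W$-invariant, hence equal to $\Tr_{E/\QQ}h(\lambda x,y)$ for some $\lambda\in E^\times$. It is symmetric, so $\lambda\in F$ and $W_X=\lambda W$.

(ii) Choose $\sigma:E\to\CC$ at which $W$ is not negative definite, and set
\[
\mathcal D=\{[\omega]\in\mathbf P(W_\sigma):\ (\omega,\omega)=0,\ (\omega,\bar\omega)>0\}.
\]
If $E$ is totally real, $\mathcal D$ is a non-empty open subset of a smooth quadric of dimension $m-2\geqslant1$. If $E$ is CM, then $W_\sigma$ is totally isotropic and $\mathcal D$ is a ball of dimension $m-1$. In both cases the Zariski closure of any non-empty open subset of $\mathcal D$ is irreducible and spans $W_\sigma$. As $P$ contains a positive class, the points of $\mathcal D$ are periods of projective manifolds, and $E$ acts on $W$ by Hodge endomorphisms.

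A vector of $W$ orthogonal to an open subset of $\mathcal D$ is orthogonal to $W_\sigma$ and to its Galois conjugates, so it is zero. Likewise, a $\QQ$-linear endomorphism of $W$ for which an open subset of $\mathcal D$ consists of eigenvectors is scalar on $W_\sigma$ and on its conjugates, so it lies in $E$. Outside countably many nowhere dense analytic subsets of $\mathcal D$ we therefore have $\Pic(X)=P\cap\Lambda$ and $A_X=E$, whence $W_X=W$.

(iii) Take orthogonal bases of $P$ and $P^\perp$, with first vectors $x$ and $y$. For almost all $p$ their union is a basis of $\Lambda\otimes\ZZ_p$ whose members have unit square. Choose such a $p$ at which the plane spanned by $x,y$ is isotropic. The rational rotations $g$ of this plane are dense in the non-compact group of its $p$-adic rotations. So the least $k$ with $p^kgx\in\Lambda\otimes\ZZ_p$ is unbounded. The determinant of $gP\cap\Lambda$ has valuation $2k$ at $p$.
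\end{proof}

\begin{remark}\label{r:sing}
The existence criteria of Theorems A, B and C also hold for the locally trivial deformations of a primitive symplectic variety. Indeed, Bakker and Lehn \cite{BL} prove that the local period map is open and that the projectivity criterion is valid. As $\SO(V)(\QQ)$ is dense in $\SO(V)(\RR)$, which acts transitively on the periods, a rational translate of $\mathcal D$ meets the image of the period map.
\end{remark}

\section{Proof of Theorems A, B and C}\label{s:pf}

\subsection{Proof of Theorems C and C$'$}
If $W$ is admissible and $\rho\geqslant1$, then $\TT(W)$ embeds in $V$ over $\RR$ with complement of signature $(1,\rho-1)$. Under the stated conditions, Lemma \ref{l:emb} (for $\rho\geqslant3$) and Propositions \ref{p:even} and \ref{p:odd} (for $\rho\leqslant2$) give a $\lambda\gg0$ such that $\TT(\lambda W)$ embeds in $V$. Here we use that $\dim\varphi$ is odd when $\rho=2$ and $b$ is odd. Proposition \ref{p:geom} then yields the families.

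Conversely, suppose that $G_W$ occurs. Scaling $W$ changes neither the rigid primes nor the $\nu_p(\varphi)$. By Proposition \ref{p:geom}(i) we may thus assume that $\TT(W)$ embeds in $V$. If $\rho=2$, $b$ is even and $\dim\varphi$ is odd, then $[F:\QQ]$ is even, no prime is rigid, and the conditions are empty. In the other cases where they are imposed, they follow from Propositions \ref{p:even} and \ref{p:odd}.

The K3 form is hyperbolic over every $\QQ_p$. So $\Pi_V=\varnothing$ and all $\nu_p(V)$ vanish, which gives Theorem C$'$. \qed

\subsection{Proof of Theorem A}
Only existence has to be shown. If $d=1$, apply Proposition \ref{p:geom} to any subspace $W\subset V$ of signature $(2,m-2)$. Let $d>1$. We may assume that $\rho=1$, or that $\rho=2$ and $b$ is even, and we look for an admissible $W$ satisfying (C1) and (C2).

We first choose an admissible $W$ for which (C2) is empty, together with a non-rigid prime $\ell$. If $m$ is odd, take any $W$ and $\ell=2$; when $\rho=2$ there are no rigid primes at all. If $m$ is even, take any $\ell$, in $\Pi_V$ if this set is non-empty. By weak approximation, choose $W$ such that $\disc W$ is a non-square at a place above $\ell$.

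Only finitely many rigid primes violate (C1). Select one place above each of them and, if their number is odd, also one place above $\ell$. Since $m\geqslant3$, there is a form with the same dimension, determinant and signatures as $W$ whose Hasse invariant differs from that of $W$ exactly at the selected places \cite[63:23, 72:1]{OM}. It has the same rigid primes, and by \eqref{eq:nu} it satisfies (C1). \qed

\subsection{Proof of Theorem B}
By Theorem C we may assume that $\rho\in\{1,2\}$. As $md$ is even, $b\equiv\rho\pmod 2$, and we must decide whether some admissible $W=\qf{a_1,\dots,a_m}$ satisfies (C1) and (C2). Write $E=F(\sqrt\theta)$. Then
\[
\varphi=\qf{2a_1,\dots,2a_m}\otimes\qf{1,-\theta},\qquad\disc\varphi=\theta^m .
\]
The set $S_E$ consists of the primes with $\theta\in F_p^{\times2}$, and $\nu_p(\varphi)=0$ at these primes. Recall also that $\nu_p(V)=0$ on $\Pi_V$.

If $m$ is odd, the set of rigid primes is $S_E$. So (C1) and (C2) become (i) and (ii), for every $W$.

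If $m$ is even, all primes are rigid and $\TT(\varphi)\in I^2$. By Lemma \ref{l:tr}(ii) and \eqref{eq:rec} we have $\sum_p\nu_p(\varphi)\equiv c$, where $c=(4-md)/4$. For $\rho=2$ we have $c=(6-b)/4$, so (C2) follows from (C1). Replacing $a_1$ by $\lambda a_1$, with $\lambda\gg0$, adds $[\lambda,\theta]_p$ to $\nu_p(\varphi)$. By Lemma \ref{l:sym}, the possible families $(\nu_p(\varphi))_p$ are exactly the finitely supported ones that vanish on $S_E$ and have sum $c$.

One of these agrees with $(\nu_p(V))_p$ outside $\Pi_V$ if and only if (i) holds and, in case $\Pi_V\subset S_E$, also $\sum_p\nu_p(V)\equiv c$. For $\Pi_V\neq\varnothing$ the latter is (ii). For $\Pi_V=\varnothing$ it is automatic: apply \eqref{eq:rec} to $V$ if $b$ is even and to $V-\qf{\disc V}$ if $b$ is odd, noting that this class has index $4-md$. \qed

\section{Picard lattices}\label{s:pic}

\begin{proof}[Proof of Theorem D]
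If $\Pic(X)\simeq L$, then $T_X\simeq U$ by Witt cancellation. By Proposition \ref{p:geom}, the required $X$ exists if and only if $U\simeq\TT(\lambda W)$ for some $\lambda\in F^\times$ with $\lambda W$ admissible. The conditions in (i) and (ii) are invariant under scaling of $W$, so these cases follow from Propositions \ref{p:even} and \ref{p:oddodd}. In case (iii), $m\geqslant3$ is odd, so $\lambda W$ is admissible exactly when $\lambda\gg0$, and Theorem \ref{t:lg} applies.
\end{proof}

For K3 surfaces, case (iii) has $d\leqslant6$. By Remark \ref{r:finite} the criterion is then purely local unless $(d,m)=(6,3)$. The following example shows that this exception is real.

\begin{example}
The cyclic cubic field of conductor $163$ has class number $4$. Its Hilbert class field $K$ is totally real, with Galois group $A_4$ over $\QQ$. Let $E\subset K$ be a sextic subfield; then $K/E$ is unramified. Call $p$ \emph{special} if its decomposition groups in $K$ have order $2$. The primes of $E$ that are inert in $K$ are those of degree one above special primes, and the other primes above special primes have degree two. By Artin reciprocity, $\sum_{p\text{ special}}v_p(\Nm\lambda)$ is even for every $\lambda\in E^\times$. So a special prime $\ell$ is not a norm modulo squares.

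Locally, however, there are $\lambda_p$ with $\Nm\lambda_p\in\ell\,\QQ_p^{\times2}$, and they can be taken to be units for $p\ne\ell$. Indeed, $E$ has places of odd local degree above $\ell$ and $163$, and is unramified elsewhere. Let $W$ be admissible of dimension $3$. The forms $\TT(\lambda_pW)$ all have determinant $\ell\det\TT(W)$. At an odd prime that splits completely in $E$, the pairing $[\ ,\ ]_p$ is non-zero on elements of square norm. By Lemma \ref{l:tr}(iv) we can modify $\lambda_p$ at one such prime so that the Hasse invariants satisfy the product formula. By \cite[72:1]{OM} the local forms then come from a rational form $U$ of signature $(2,16)$, which embeds in the K3 form by Lemma \ref{l:emb}.

The lattice $L=U^\perp\cap\Lambda$ satisfies all the local conditions of Theorem D(iii). Yet no K3 surface has Picard lattice $L$ and Hodge group $G_W$, since no $\TT(\lambda W)$ has the determinant of $U$.
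\end{example}

\section{Examples}\label{s:ex}

\begin{example}[K3 surfaces]
In Picard number one, $E$ is totally real and $(d,m)$ is $(1,21)$, $(3,7)$ or $(7,3)$. For $d=1$, the group $\SO(W)$ occurs if and only if it is split at all primes. For $d=3$ or $7$, $G_W$ occurs if and only if $\SO(W)$ is split over $E\otimes\QQ_p$ whenever $p$ is odd and this algebra is a field. For instance, let $B$ be a quaternion algebra over a totally real field $E$ of degree $7$, split at exactly one real place. Then $\Res_{E/\QQ}\mathrm{PGL}_1(B)$, in its adjoint representation, is the Hodge group of a K3 surface if and only if no non-dyadic finite place of ramification of $B$ is the only place above its rational prime.

In Picard number two, all admissible groups with $m$ odd occur. For $m$ even, the condition is that above each rigid prime the number of places where $\varphi$ is not hyperbolic is even. Take $E=\QQ(i)$ and $W=\qf{1,-1,\dots,-1,-a}$ of dimension $10$, with $a>0$. All primes are rigid and $\nu_p(\varphi)=(-1,a)_p$. So $\mathrm U(W)$ occurs if and only if $a$ is a sum of two squares.
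\end{example}

\begin{example}[The known HK manifolds]
For the known types of higher dimension, $V$ is Witt equivalent over each $\QQ_p$ to a form of dimension at most two, and $b\in\{7,8,23,24\}$; see \cite[Table 1]{BGS}. So all $\nu_p(V)$ vanish and $b\not\equiv2\pmod4$. Theorem B then imposes no condition, and we recover \cite[Theorems 16.1 and 16.2]{BGS}. The conditions of Theorem C reduce to $\nu_p(\varphi)=0$ at the rigid primes outside $\Pi_V$. These are all rigid primes for the Hilbert scheme and Kummer types, those with $p\equiv1\pmod4$ for OG6, and those with $p\equiv1\pmod3$ for OG10.
\end{example}

\begin{example}[Failure of the conditions of Theorem B]\label{ex:sing}
By Remark \ref{r:sing} we may take for $M$ a K3 surface with rational double points. Then $V$ is the orthogonal complement of the exceptional curves in the K3 form.

If $M$ has three nodes, then $b=19$, and over $\QQ_2$ the anisotropic part of $V$ is $\qf{2,2,2}$. As $2$ splits in $E=\QQ(\sqrt{-7})$, condition (i) fails and $(E,9)$ does not occur.

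If $M$ has one singular point, of type $A_4$, then $b=18$, $\disc V=5$ and all $\nu_p(V)$ vanish. Let $E=\QQ(\sqrt5,\sqrt{-11})$, so that $F=\QQ(\sqrt5)$. The number $-11$ is a square in $\QQ_5$, and it is a square in the unramified quadratic extension of $\QQ_p$ for all $p\ne11$. Since $11\notin\Pi_V$, we get $\varnothing\ne\Pi_V\subset S_E$. But $(6-b)/4$ is odd. So $(E,4)$ does not occur, although the local condition (i) holds at every prime.
\end{example}

\end{document}
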